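# A short construction of simple F∞ groups of circle homeomorphisms with no piecewise projective actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brothier and Seelig proved that there are infinitely many simple groups of type $\mathrm F_\infty$ that act faithfully on the circle but have no non-trivial piecewise projective action. We give a short proof with new examples. We adjoin two explicit homeomorphisms to a Higman–Thompson group so as to create the Klein bottle relation $tzt^{-1}=z^{-1}$. This relation rules out piecewise projective actions, and even piecewise analytic ones. It also gives an action on the standard cubical grid in $\mathbb R^\infty$, from which type $\mathrm F_\infty$ follows directly.

## 1. Introduction

Throughout, "piecewise" means with finitely many pieces.

**Previous results.** Lodha [Lo] constructed a finitely presented simple group of circle homeomorphisms with no non-trivial piecewise affine action. Lodha and Zaremsky [LZ] showed that it has type $\mathrm F_\infty$. That group is piecewise projective.

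Brothier and Seelig [BS, Main Theorem] then constructed infinitely many explicit, pairwise non-isomorphic simple groups of type $\mathrm F_\infty$ that act faithfully on the circle preserving orientation, but have no non-trivial piecewise projective action on the projective line. Their examples come from forest-skein groups. I know of no proof of this theorem other than theirs.

**This paper.** In Section 3 we define an explicit group $S_n\le \mathrm{Homeo}_+(\mathbb R/\mathbb Z)$ for each $n\ge 2$.

**Theorem.** *For every $n\ge2$:*

1. *$S_n$ is an infinite simple group.*
2. *In every non-trivial action of $S_n$ on a circle by homeomorphisms, some element has a fixed set with infinitely many connected components. In particular, $S_n$ has no non-trivial piecewise affine, piecewise projective or piecewise real-analytic action on the circle or the projective line.*
3. *$S_n$ has type $\mathrm F_\infty$.*
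4. *$S_n$ has an element of order $m$ if and only if $\gcd(m,n-1)=1$. In particular, the groups $S_{p+1}$, for $p$ prime, are pairwise non-isomorphic.*

Here an analytic piece is required to be analytic on a neighbourhood of its closed arc.

The Theorem contains the Main Theorem of [BS], and part 2 excludes a larger class of actions. We make no claims about the particular groups of [BS]. The main contribution is the simpler proof:

| Step | In [BS] | Here |
|---|---|---|
| Faithful action | Ore categories and a seminormal form for coloured trees | True by definition |
| Simplicity | A simplicity criterion for forest-skein groups | One commutator |
| No piecewise projective action | Bounded cohomology (Ghys, Fournier-Facio–Lodha) and the Brin–Squier–Monod theorem | $(\mathbb Z/2)^2$ is not cyclic |
| Type $\mathrm F_\infty$ | Thumann's theorem on operad groups, a transfer to the circle case, and an abelianisation theorem | Brown's criterion on a cubical grid |
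| Non-isomorphism | McCleary–Rubin reconstruction and computation of germ groups | Orders of torsion elements |

The only results used without proof are the classical facts (A)–(C) of Section 2.

**Credit for ideas.** Belk, Hyde and Matucci [BHM] developed the method of enlarging a Thompson group by finitely many singular germs and letting the result act on a restricted product of trees. Section 6 follows that idea but uses none of their theorems. Our choice of germs lets each tree be a line and makes every cube stabiliser commensurable with a product of Higman–Thompson groups. No Morse theory or auxiliary finiteness result is then needed.

Section 4 uses the standard commutator trick of Higman and Epstein. The Klein bottle group is a known obstruction to $C^2$ actions on an interval [CR]. It does act faithfully and piecewise affinely on the circle [DEKK, §2], which is why we use two copies of it. Torsion was used to distinguish Higman–Thompson groups in [Hi] and [HL].

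## 2. Classical facts

Fix $n\ge2$. Put $A=\mathbb Z[1/n]$ and $D=A/\mathbb Z\subset\mathbb R/\mathbb Z$.

Call a homeomorphism of the circle, or between two intervals with endpoints in $A$, *$n$-adic* if it has finitely many pieces, each of the form $x\mapsto n^kx+c$ with $k\in\mathbb Z$ and $c\in A$, and its breakpoints lie in $A$ (modulo $\mathbb Z$ on the circle).

Let $T$ be the group of $n$-adic homeomorphisms of $\mathbb R/\mathbb Z$. This is the Higman–Thompson group $T_{n,1}$. It contains the rotations by elements of $D$.

For a compact interval $J$ with endpoints in $A$, let $F(J)$ be its group of $n$-adic homeomorphisms. Translating and rescaling by a power of $n$ identifies $F(J)$ with a Higman–Thompson group $F_{n,r}=F([0,r])$, for some integer $r\ge1$.

**(A)** The groups $T$ and $F(J)$ have type $\mathrm F_\infty$, and $T$ is simple [Br, §4].

**(B)** (Brown's criterion.) Suppose a group acts by automorphisms on a contractible cube complex, with finitely many orbits of cubes in each dimension and with all cube stabilisers of type $\mathrm F_\infty$. Then the group has type $\mathrm F_\infty$ ([Br]; [Ge, Theorem 7.3.1]). Also, a subgroup of finite index has type $\mathrm F_\infty$ if and only if the whole group does [Ge, Corollary 7.2.4].

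**(C)** The rotation number $\mathrm{rot}\colon\mathrm{Homeo}_+(S^1)\to\mathbb R/\mathbb Z$ is conjugacy invariant, satisfies $\mathrm{rot}(g^k)=k\,\mathrm{rot}(g)$ for $k\in\mathbb Z$, and vanishes exactly on the maps with a fixed point [Gh, §5].

We also need the following well-known lemma (see [BiS]). Note that $A/(n-1)A=\mathbb Z/(n-1)$, and that every power of $n$ equals $1$ in this ring.

**Lemma 1.** *Two compact intervals with endpoints in $A$ are related by an $n$-adic homeomorphism if and only if their lengths are congruent modulo $(n-1)A$. Consequently, for each $k$, the group $T$ has finitely many orbits on the $k$-element subsets of $D$.*

*Proof.* An $n$-adic map multiplies the length of each piece by a power of $n$. So it preserves the residue of the total length.

Conversely, suppose the residues agree. Cut both intervals into pieces whose lengths are powers of $n$. The two numbers of pieces are congruent modulo $n-1$. Cutting one piece into $n$ equal parts adds $n-1$ pieces, so we can make the two numbers equal. Now map the pieces affinely, in order.

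Finally, a $k$-element subset of $D$ cuts the circle into $k$ arcs. Two subsets with the same cyclic list of residues of arc lengths therefore lie in the same $T$-orbit. ∎

## 3. The groups

The map
$$b(x)=\min\Big\{nx,\ \ x+\big(1-\tfrac1n\big)^2,\ \ \tfrac{x+n-1}{n}\Big\}$$
is an $n$-adic homeomorphism of $[0,1]$, with breakpoints $(n-1)/n^2$ and $1/n$. It has slope $n$ at $0$ and slope $1/n$ at $1$, and $b(x)>x$ on $(0,1)$.

For an arc $J$ with endpoints in $D$, let $b_J\in T$ be the affinely rescaled copy of $b$ on $J$, extended by the identity. Put
$$t=b_{[0,1/n]},\qquad I=[n^{-3},n^{-2}],\qquad f=b_I .$$

Since $t(n^{-3})=n^{-2}$, the intervals $t^k(I)$, $k\in\mathbb Z$, tile $(0,1/n)$. They tend to $0$ as $k\to-\infty$ and to $1/n$ as $k\to+\infty$. On these intervals we place copies of $f$ and $f^{-1}$ alternately:
$$f_k=t^kf^{(-1)^k}t^{-k},\qquad \alpha=\prod_{k<0}f_k,\qquad \beta=\prod_{k\ge0}f_k .$$
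The $f_k$ have disjoint open supports whose lengths tend to $0$. So $\alpha$ and $\beta$ are orientation-preserving homeomorphisms of the circle, and they commute with each other and with $f=f_0$.

**Definition.** Let $G=\langle T,\alpha,\beta\rangle$, and let $S=S_n$ be the normal closure of $T$ in $G$.

From $tf_kt^{-1}=f_{k+1}^{-1}$ we get
$$t\alpha t^{-1}=\alpha^{-1}f^{-1},\qquad t\beta t^{-1}=\beta^{-1}f,\qquad t(\alpha\beta)t^{-1}=(\alpha\beta)^{-1}. \tag{1}$$
Since $t,f\in S$, the quotient $G/S$ is generated by two commuting elements of order at most $2$. Hence
$$[G:S]\le4\qquad\text{and}\qquad(\alpha\beta)^2\in S. \tag{2}$$

Every $g\in G$ has the following two properties.

* **(P1)** On any given finite set, $g$ agrees with some element of $T$. In particular, $G$ preserves $D$.
* **(P2)** Every point outside some finite subset of $D$ has a neighbourhood on which $g$ agrees with an element of $T$.

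For $\alpha^{\pm1}$ and $\beta^{\pm1}$, both properties follow by truncating the infinite products. The exceptional points in (P2) are $0$ and $1/n$ respectively. Both properties hold for elements of $T$ and pass to compositions.

## 4. Simplicity

The group $S$ is infinite because it contains $T$. We first show that every non-trivial normal subgroup $N$ of $S$ contains $T$.

Take $1\ne g\in N$. By (P2) there is a small arc $J$, with endpoints in $D$, such that $g(J)\cap J=\varnothing$ and $g$ agrees on $J$ with some $\tau\in T$. Then
$$g\,b_J\,g^{-1}b_J^{-1}=\tau\, b_J\,\tau^{-1}b_J^{-1}\in N\cap T .$$
This element is non-trivial, since it equals $b_J^{-1}$ on $J$. As $T$ is simple, $T\le N$.

For any $h\in G$, the subgroup $h^{-1}Nh$ is also non-trivial and normal in $S$, so it too contains $T$. Thus $N$ contains every conjugate $hTh^{-1}$, and $N=S$. This proves part 1. ∎

## 5. No piecewise projective actions

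Put $t_1=t$ and $z_1=(\alpha\beta)^2$. These lie in $S$ by (2) and are supported in $[0,1/n]$. Let $t_2$ and $z_2$ be their conjugates by the rotation through $1/n$, which are supported in $[1/n,2/n]$. The $z_i$ have infinite order. By (1) and disjointness of the open supports,
$$t_iz_it_i^{-1}=z_i^{-1},\qquad t_jz_it_j^{-1}=z_i\quad(j\ne i). \tag{3}$$

Let $\rho\colon S\to\mathrm{Homeo}(S^1)$ be a non-trivial action. Since $S$ is infinite and simple, $\rho$ is faithful and preserves orientation.

Put $y_i=\rho(z_i)^2$. As $\rho(z_i)$ is conjugate to its inverse in $\mathrm{Homeo}_+(S^1)$, fact (C) gives $\mathrm{rot}(y_i)=0$. So $\mathrm{Fix}(y_i)$ is a non-empty proper closed subset of the circle.

Let $H=\langle\rho(t_1),\rho(t_2)\rangle$. By (3), the formula $hy_ih^{-1}=y_i^{\sigma_i(h)}$ defines a surjective homomorphism
$$\sigma=(\sigma_1,\sigma_2)\colon H\to\{\pm1\}^2 .$$

Suppose that both sets $\mathrm{Fix}(y_i)$ have finitely many components. Then
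$$B=\partial\,\mathrm{Fix}(y_1)\cup\partial\,\mathrm{Fix}(y_2)$$
is finite, non-empty and $H$-invariant. Let $H_0$ be the kernel of the action of $H$ on $B$. Since $H$ preserves the cyclic order of $B$, the group $H/H_0$ is cyclic.

Let $h\in H_0$, and let $U$ be a component of $S^1\setminus\mathrm{Fix}(y_i)$. The endpoints of $U$ lie in $B$, so $h$ and $y_i$ restrict to increasing homeomorphisms of $U$. The map $y_i$ moves all points of $U$ in one direction. Its conjugate $hy_ih^{-1}$ moves them in that same direction, whereas $y_i^{-1}$ moves them in the opposite one. Hence $\sigma_i(h)=1$ for $i=1,2$.

So $\{\pm1\}^2$ is a quotient of the cyclic group $H/H_0$, a contradiction. Therefore some $\mathrm{Fix}(y_i)$ has infinitely many components.

On a closed arc, an affine, projective or analytic map is either the identity or has finitely many fixed points. The fixed set of a map with finitely many such pieces thus has finitely many components. This proves part 2. ∎

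## 6. Type F∞

By (2) and (B), it suffices to show that $G$ has type $\mathrm F_\infty$.

### One-sided germs

Each $p\in D$ has two *sides*, $p^+$ and $p^-$. "Near $p^+$" means on $[p,p+\varepsilon)$, and "near $p^-$" means on $(p-\varepsilon,p]$, for some $\varepsilon>0$. The group $G$ acts on the set $E$ of all sides.

For $e=p^+$, let $a_e\in G$ be the conjugate of $\alpha$ by the rotation taking $0$ to $p$. For $e=p^-$, let $a_e\in G$ be the conjugate of $\beta$ by the rotation taking $1/n$ to $p$.

The map $a_e$ fixes $e$, and near every other side it agrees with an element of $T$. For $m\neq0$, the power $a_e^m$ is not affine near $e$, because both its fixed points and its moved points accumulate there.

If $\tau\in T$ has slope $n^k$ at $e$, then for all $m\in\mathbb Z$,
$$\tau\,a_e^{\,m}=a_{\tau e}^{\,(-1)^km}\,\tau\quad\text{near }e. \tag{4}$$
For rotations this holds by the definition of $a_e$. Composing with rotations, we may therefore assume that $\tau e=e$ and that $e$ is $0^+$ or $(1/n)^-$. Near $e$, the map $\tau$ then agrees with $t^{k}$ or $t^{-k}$, and $f$ is the identity. So (4) follows from (1).

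**Lemma 2.** *For every $g\in G$ and $e\in E$ there are $m\in\mathbb Z$ and $\tau\in T$ with*
$$g=a_{ge}^{\,m}\,\tau\quad\text{near }e .$$
*The integer $m$ and the slope $n^k$ of $\tau$ at $e$ are determined by $g$ and $e$. The isometries of $\mathbb R$ defined by $\varphi_{g,e}(s)=m+(-1)^ks$ satisfy*
$$\varphi_{gh,e}=\varphi_{g,he}\circ\varphi_{h,e}. \tag{5}$$

*Proof.* If $a_{ge}^m\tau=a_{ge}^{m'}\tau'$ near $e$, then $a_{ge}^{m-m'}$ is affine near $ge$. So $m=m'$, and $\tau=\tau'$ near $e$. This proves uniqueness.

Such expressions exist at every side for $\alpha^{\pm1}$, for $\beta^{\pm1}$ and for elements of $T$. Suppose that $h=a_{he}^{m'}\tau'$ near $e$ and that $g=a_{ghe}^m\tau$ near $he$, where $\tau$ has slope $n^k$ at $he$. Then $\tau(he)=ghe$, and (4) gives
$$gh=a_{ghe}^{\,m+(-1)^km'}\,\tau\tau'\quad\text{near }e .$$
This proves existence for all of $G$, by induction on word length. Since slopes multiply, it also proves (5). ∎

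By uniqueness, $\varphi_{g,e}(0)=0$ if and only if $g$ agrees with an element of $T$ near $e$. For fixed $g$, this holds for all but finitely many $e$, by (P2).

### The action on a grid

Let $X$ be the set of finitely supported functions $E\to\mathbb R$, with standard basis $(\delta_e)_{e\in E}$. Make $X$ a cube complex using the usual grid of unit cubes, whose vertices are the integer-valued functions. As a CW complex, $X$ is an increasing union of Euclidean spaces, so it is contractible.

For $g\in G$ and $x\in X$, define $g\cdot x$ by
$$(g\cdot x)(ge)=\varphi_{g,e}\big(x(e)\big).$$
This function is finitely supported by the remark after Lemma 2, and (5) says that we have defined an action. Each $g$ permutes the coordinates and applies a $\mathbb Z$-preserving isometry to each one, so it acts by a cubical automorphism. We check the remaining hypotheses of (B).

**The stabiliser of the vertex $0$ is $T$.** An element $g$ fixes $0$ exactly when it agrees with an element of $T$ near each side. In that case (P2) shows that $g$ is $n$-adic on a neighbourhood of every point. By compactness, $g\in T$.

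**$G$ is transitive on vertices.** We have $a_e^{\pm1}\cdot0=\pm\delta_e$. So the orbit of $0$ contains all neighbours of $0$, and hence all neighbours of each of its points. Since the grid is connected, this orbit contains every vertex.

**There are finitely many orbits of $d$-cubes.** By transitivity, it suffices to consider cubes with $0$ as a vertex. Such a cube $Q$ is spanned by vectors $\pm\delta_{e_1},\dots,\pm\delta_{e_d}$, for distinct sides $e_i$ and some choice of signs. Let $P(Q)\subset D$ be the set of points underlying these sides, so that $|P(Q)|\le d$. The map $Q\mapsto P(Q)$ is $T$-equivariant and finite-to-one. By Lemma 1, these cubes fall into finitely many $T$-orbits.

**Cube stabilisers have type $\mathrm F_\infty$.** Let $Q$ be as above, and put $P=P(Q)$. The subgroup $K\le G$ fixing $Q$ pointwise has finite index in the stabiliser of $Q$. It consists of the elements of $T$ that fix each $e_i$ and whose slope at each $e_i$ is an even power of $n$.

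So $K$ also has finite index in the pointwise stabiliser $T_P$ of $P$ in $T$. If $P$ is empty, then $T_P=T$. Otherwise $T_P$ is the direct product of the groups $F(J)$, where $J$ runs over the finitely many intervals obtained by cutting the circle at $P$. In both cases $T_P$ has type $\mathrm F_\infty$ by (A). Hence so do $K$ and the stabiliser of $Q$.

By (B), the group $G$ has type $\mathrm F_\infty$, and so does $S$. This proves part 3. ∎

## 7. Infinitely many isomorphism types

Let $g\in S_n$ have finite order $m\ge 2$. An orientation-preserving circle homeomorphism of finite order with a fixed point is the identity. So the $\langle g\rangle$-orbit of $0$ consists of $m$ points of $D$. They cut the circle into $m$ arcs, which $\langle g\rangle$ permutes transitively.

By (P1), some element of $T$ permutes these arcs exactly as $g$ does. By Lemma 1, their lengths therefore have a common residue $\ell\in\mathbb Z/(n-1)$. The lengths sum to $1$, so $m\ell=1$ in $\mathbb Z/(n-1)$. Thus $\gcd(m,n-1)=1$.

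Conversely, suppose that $\gcd(m,n-1)=1$. Choose a positive multiple $M$ of $m$ with $M\equiv1\pmod{n-1}$. Starting from $[0,1]$ and repeatedly cutting one piece into $n$ equal parts, divide the circle into $M$ arcs whose lengths are powers of $n$. The map sending each arc affinely onto the next lies in $T\le S_n$ and has order $M$. A suitable power of it has order $m$.

In particular, if $p$ is prime, then $p$ is the only prime that is not the order of an element of $S_{p+1}$. So the groups $S_{p+1}$ are pairwise non-isomorphic. This proves part 4 and completes the proof of the Theorem. ∎

## References

[BHM] J. Belk, J. Hyde, F. Matucci, *Finite germ extensions*, arXiv:2407.03149.

[BiS] R. Bieri, R. Strebel, *On groups of PL-homeomorphisms of the real line*, Math. Surveys Monogr. 215, Amer. Math. Soc., 2016.

[Br] K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987), 45–75.

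[BS] A. Brothier, R. Seelig, *Finitely presented simple groups with no piecewise projective actions*, arXiv:2512.18943.

[CR] D. Calegari, D. Rolfsen, *Groups of PL homeomorphisms of cubes*, arXiv:1401.0570.

[DEKK] L. Dinamarca, M. Escayola, S.-h. Kim, T. Koberda, *Hyperbolicity and obstructions to PL actions of the circle*, arXiv:2608.12168.

[Ge] R. Geoghegan, *Topological methods in group theory*, Grad. Texts in Math. 243, Springer, 2008.

[Gh] É. Ghys, *Groups acting on the circle*, Enseign. Math. 47 (2001), 329–407.

[Hi] G. Higman, *Finitely presented infinite simple groups*, Notes on Pure Mathematics 8, Australian National University, 1974.

[HL] H. Hmili, I. Liousse, *Nombre de classes de conjugaison d'éléments d'ordre fini dans les groupes de Brown-Thompson*, arXiv:1809.08584.

[Lo] Y. Lodha, *A finitely presented infinite simple group of homeomorphisms of the circle*, arXiv:1710.06220.

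[LZ] Y. Lodha, M. C. B. Zaremsky, *The BNSR-invariants of the Lodha–Moore groups, and an exotic simple group of type $\mathrm F_\infty$*, arXiv:2007.12518.
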